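# Full degrees of freedom for the CoMP interference channel by long division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Annapureddy, El Gamal and Veeravalli used algebraic geometry to prove that the $K$-user interference channel with cooperation orders $M_t,M_r$ has $K$ degrees of freedom if and only if $M_t+M_r\ge K+1$. We give a short, elementary and constructive proof. Long division writes the shifted inverse channel matrix as a product of $K-1$ cyclic bidiagonal matrices. The transmitters apply $M_t-1$ of them, and the receivers apply the rest. The converse is one application of Fano's inequality. In a separate section we prove the same authors' conjecture that $(K+M_t-1)/2$ degrees of freedom are achievable for every $K$ when $M_r=1$.

## 1. The theorem and earlier work

Fix $1\le M_t,M_r\le K$, and read node indices modulo $K$. One use of the channel is
$$Y=HX+Z,\qquad H\in\mathbb C^{K\times K},$$
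where $Z$ is standard complex Gaussian noise, independent across uses. There are $L$ such channels in parallel, with fixed and known matrices $H_1,\dots,H_L$. Each transmitter has average power $P$.

The messages $W_1,\dots,W_K$ are independent and uniform. Message $W_k$ is known to the transmitters in $\mathcal T_k$ and must be decoded from the outputs of the receivers in $\mathcal R_k$, where
$$\mathcal T_k=\{k,\dots,k+M_t-1\},\qquad \mathcal R_k=\{k,\dots,k+M_r-1\}.$$
With $C_\Sigma(P)$ the sum capacity, put
$$\mathrm{DoF}=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{L\log P}.$$

A property is *generic* if it holds outside the zero set of a nonzero polynomial. If $f$ is a nonzero polynomial, then $f(H^{-1})$ is a nonzero rational function of $H$. So a generic property of $H^{-1}$ is a generic property of $H$.

**Theorem 1** ([1, Theorem 3 and the first bound of Theorem 2]). *For every $L\ge1$ and generic $H_1,\dots,H_L$:*

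*(a) if $M_t+M_r\ge K+1$, then $\mathrm{DoF}=K$;*

*(b) if $M_t+M_r\le K$, then $\mathrm{DoF}\le\lceil (K+M_t+M_r-2)/2\rceil\le K-1$.*

These bounds do not depend on $L$, so they also hold in the limit $L\to\infty$.

### The known proof

The only earlier proof I know is the one in [1]. For (a), it computes the Jacobian of a structured matrix product at one point. It then quotes two theorems to pass from that point to generic channels: the Jacobian criterion for algebraic independence, and Chevalley's theorem that the image of a polynomial map is constructible.

That argument covers more general sparsity patterns, which we do not treat, but it does not produce the beams. They are found in [1] only when $\max(M_t,M_r)\ge K-1$, and the existence of a general algorithm is left open [1, §VI-C].

For (b), the proof first bounds the whole DoF region. It then averages over rotations and optimizes, with two cases according to parity.

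### What is new

1. **An elementary proof of (a).** It uses long division, the fundamental theorem of algebra, and the resultant of two polynomials in one variable. Neither quoted theorem is needed, and "generic" keeps the same meaning as in [1].
2. **An algorithm for the beams.** The proof constructs them whenever $M_t+M_r\ge K+1$.
3. **A direct proof of (b).** The reconstruction idea comes from [1, Theorem 1]; see also [2, Corollary 1] for $M_r=1$. Applying it to consecutive rows of $H^{-1}$ removes the region bound, the averaging and the cases.
4. **The conjecture of [1] for $M_r=1$.** This is Theorem 3 below. It is not needed for Theorem 1, whose whole proof is in Sections 2 and 3.

The factorization in Lemma 2 is known in other contexts. Huhtanen and Perämäki [3] use such a factorization to write a generic matrix as a product of circulant and diagonal matrices. It is also a standard fact about periodic difference operators (see [4, §3.1]), and removing a factor by means of a Floquet solution is a classical idea. The contribution here is its application to Theorem 1, together with a short, complete proof that includes genericity.

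## 2. Long division

Let $S$ be the cyclic shift on $\mathbb C^K$, so that $(Sx)_i=x_{i+1}$. A *shift polynomial of order $n$* is a matrix polynomial
$$B(z)=\sum_{j=0}^n b_j\,(zS)^j$$
in a scalar variable $z$, with diagonal matrices $b_j$ as coefficients. We regard $B$ as a point of $\mathbb C^{(n+1)K}$. We will need only the matrix $B(1)$. The variable $z$ is there so that we can make the matrix singular and use a null vector.

**Lemma 2.** *A generic shift polynomial of order $n$ splits, that is,*
$$B(z)=b_n(zS-c_1)\cdots(zS-c_n)\qquad\text{with } c_1,\dots,c_n \text{ diagonal.}$$

*Proof.* By induction we construct a polynomial $\Delta_n$, nonzero at $(zS-I)^n$, such that $B$ splits whenever $\Delta_n(B)\ne0$. Take $\Delta_0=1$, and let $n\ge1$.

*Removing one factor.* Conjugation by $S$ preserves diagonal matrices. So, for any diagonal $c$, long division gives a unique expression
$$B(z)=Q(z)(zS-c)+r. \tag{1}$$
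Here $r$ is diagonal, and $Q$ is a shift polynomial of order $n-1$ with leading coefficient $b_n$. Both depend polynomially on $(B,c)$.

For $\lambda\in\mathbb C$, let $x$ be the first column of the adjugate of $B(\lambda)$, and choose
$$c=\operatorname{diag}(\lambda x_{i+1}/x_i). \tag{2}$$
Suppose that $\det B(\lambda)=0$ and no $x_i$ vanishes. Then $B(\lambda)x=0$ and $(\lambda S-c)x=0$, so (1) gives $rx=0$. Since $r$ is diagonal, $r=0$. If also $\Delta_{n-1}(Q)\ne0$, then $Q$ splits, and hence so does $B$.

*Defining $\Delta_n$.* For a large fixed integer $e$,
$$F(B,\lambda)=(x_1\cdots x_K)^e\,\Delta_{n-1}(Q)$$
is a polynomial in $(B,\lambda)$ divisible by $x_1\cdots x_K$. We have just shown that $B$ splits if $F(B,\lambda)\ne0$ at some root $\lambda$ of $\det B(\lambda)$. Put
$$\Delta_n(B)=\det b_n\cdot\operatorname{Res}_\lambda\bigl(\det B(\lambda),\,F(B,\lambda)\bigr).$$
If $\det b_n\neq0$, then $\det B(\lambda)$ has degree $nK\ge 1$, so it has a root. In that case the resultant is nonzero exactly when $F(B,\lambda)\ne0$ at every root. Thus $\Delta_n(B)\ne0$ implies that $B$ splits.

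*Checking $B(z)=(zS-I)^n$.* Here $b_n=I$, and every root satisfies $\lambda^K=1$. The matrix $\lambda S-I$ is normal, with kernel spanned by $w=(\lambda^{-i})_i$. The same is true of its power $B(\lambda)$, whose adjugate is therefore a nonzero multiple of $ww^*$. So $x$ is a nonzero multiple of $w$, which gives $c=I$ and $Q(z)=(zS-I)^{n-1}$. By induction $F(B,\lambda)\ne0$ at every root, and so $\Delta_n(B)\neq0$. ∎

## 3. Proof of Theorem 1

### Achievability

Suppose $M_t+M_r\ge K+1$, and put $p=M_t-1$. We treat each parallel channel separately.

Sorting entries by cyclic diagonals writes every $K\times K$ matrix uniquely as $\sum_{j=0}^{K-1}b_jS^j$ with $b_j$ diagonal. So for generic $H$, Lemma 2 at $z=1$ factors $S^pH^{-1}$. That is,
$$H^{-1}=\underbrace{S^{-p}\,b_{K-1}(S-c_1)\cdots(S-c_p)}_{V}\;\underbrace{(S-c_{p+1})\cdots(S-c_{K-1})}_{U}.$$

The matrix $V$ is a combination of $S^{-p},\dots,S^0$ with diagonal coefficients, so its $k$th column is supported on $\mathcal T_k$. Likewise $U$ is a combination of $S^0,\dots,S^{K-M_t}$. Since $K-M_t\le M_r-1$, its $k$th row is supported on $\mathcal R_k$. Finally, $VU=H^{-1}$ gives $UHV=I$.

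Send $X=V\sigma$, where $\sigma_k$ encodes $W_k$ with power a small constant times $P$. Decoder $k$ computes
$$(UY)_k=\sigma_k+(UZ)_k.$$
This is an interference-free Gaussian channel of capacity $\log P-O(1)$. Hence $\mathrm{DoF}\ge K$.

### Converse

Let $s=\max\{0,\lfloor (K-M_t-M_r+2)/2\rfloor\}$. We show that $\mathrm{DoF}\le K-s$, which completes (a) and proves (b).

Let $Y'$ and $Z'$ be the outputs and noises of the first $K-s$ receivers. Let $X^\circ$ be the inputs of the $s$ transmitters $M_t,\dots,M_t+s-1$, and let $A$ consist of the corresponding $s$ rows of $H^{-1}$. Generically, the last $s$ columns of $A$ form an invertible matrix. In every use of every parallel channel,
$$AY=X^\circ+N,\qquad\text{where } N=AZ. \tag{3}$$

Given a reliable code, an observer of $(Y',N)$ can decode all the messages. This is clear if $s=0$. If $s\ge1$, then $X^\circ$ depends only on $W_1,\dots,W_{M_t+s-1}$. The decoders of these messages use only $Y'$, because $M_t+M_r+s-2\le K-s$. The observer runs these decoders, re-encodes $X^\circ$, solves (3) for the last $s$ outputs, and runs the other decoders. It errs only if one of the original decoders errs.

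Let $\tau$ be the block length and $R_k$ the rates, and let the variables now denote whole blocks. Since $N$ is independent of $W=(W_1,\dots,W_K)$, Fano's inequality gives
$$\tau\sum_kR_k-o(\tau)\le I(W;Y'\mid N)\le h(Y')-h(Z'\mid N).$$
The power constraint gives $h(Y')\le\tau L(K-s)(\log P+O(1))$. The pair $(Z',N)$ is an invertible linear image of $Z$, so $h(Z'\mid N)$ is $\tau$ times a finite constant independent of $P$. Hence $\mathrm{DoF}\le K-s$. ∎

**The algorithm.** Start with the shift polynomial $B$ of order $K-1$ that has $B(1)=S^pH^{-1}$. Choose a root $\lambda$ of $\det B(\lambda)$ and a nonzero null vector $x$ of $B(\lambda)$. Divide by $zS-c$, with $c$ as in (2), and repeat with the quotient. This yields $c_{K-1},\dots,c_1$, and hence $V$ and $U$. The proof of Lemma 2 shows that, for generic $H$, every choice of roots works.

## 4. Transmitter cooperation alone

The following bound was proved in [1, Theorem 5] for $K<10$, using a computer check of Jacobian ranks. It was conjectured there for all $K$, and the conjecture is restated in [2].

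**Theorem 3.** *Let $M_r=1$. For all $1\le M_t\le K$ and generic channels,*
$$\limsup_{L\to\infty}\mathrm{DoF}\ge\frac{K+M_t-1}{2}.$$

By Theorem 1(b), equality holds when $K+M_t$ is odd.

We keep the architecture of [1, §IX]: zero-forcing followed by Cadambe–Jafar alignment [5]. The new step is Lemma 4. It replaces the computer check by choosing the effective channel first and then solving for $H^{-1}$ one row at a time.

Put $p=M_t-1$ and $J=\{1,\dots,p\}$, and let $H_J$ be the first $p$ rows of $H$. Assume that all minors of $H$ are nonzero. The following vectors are then uniquely defined and rational in $H$:

- for each user $k$, the vector $v_k$ supported on $\mathcal T_k$ with $k$th entry $1$ and $H_Jv_k=0$;
- for each $j\in J$, the vector $a_j$ supported on $\mathcal T_j\setminus\{j\}$ with $H_Ja_j=e_j$, the $j$th unit vector.

Give each user $k\notin J$ one beam, a multiple of $v_k$. Give each user $j\in J$ two beams, each a linear combination of $v_j$ and $a_j$. Let $\theta$ list all the coefficients, regarded as free parameters.

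The beams are the columns of a $K\times(K+p)$ matrix $V$, and the effective channel is $G(H,\theta)=HV$. For $j\in J$, row $j$ of $G$ is forced to vanish outside the two columns of user $j$. Call all other entries of $G$ *free*.

**Lemma 4.** *As functions of $(H,\theta)$, the free entries satisfy no nonzero polynomial relation.*

*Proof.* It suffices to show that their values fill a nonempty open set. Fix $H_0$ with all minors nonzero. Choose $\theta$ so that the columns of $V_0$ are exactly the vectors $v_k$ and $a_j$, and put $G_0=H_0V_0$.

Fix a transmitter $t$. The users it does not serve are $t+1,\dots,t+K-M_t$. Their columns in $V_0$ are linearly independent. Indeed, applying $(H_0)_J$ to a linear relation shows that no $a_j$ occurs in it. The remaining columns $v_k$ are in echelon form when the coordinates are ordered $t+1,\dots,t+K$.

The same columns of $G_0$ are therefore independent. Row $t$ of $H_0^{-1}$ annihilates them, because $H_0^{-1}G_0=V_0$.

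Now let $G$ be any matrix near $G_0$ with the forced zeros. Project row $t$ of $H_0^{-1}$ orthogonally onto the space of rows annihilating the corresponding columns of $G$. Those columns are independent, so the result is continuous in $G$. Doing this for every $t$ gives a matrix near $H_0^{-1}$. Write it as $H^{-1}$, where $H$ still has all minors nonzero.

By construction, each column of $H^{-1}G$ is supported on its user's transmit set. By the forced zeros, $H_J$ maps that column to $0$ if its user is $k\notin J$, and to a multiple of $e_j$ if its user is $j\in J$. The column is accordingly a multiple of $v_k(H)$, or a combination of $v_j(H)$ and $a_j(H)$. Thus $G=G(H,\theta)$ for some $\theta$. ∎

*Proof of Theorem 3.* Call an entry of $G$ *direct* if, for some $k$, it lies in row $k$ and in a column of user $k$. Let $g_1,\dots,g_m$ be the free entries that are not direct. Let $\mathcal M_d$ be the set of monomials of degree at most $d$ in them, and take $L=|\mathcal M_d|+|\mathcal M_{d+1}|$.

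Use parameters $\theta_\ell$ on the $\ell$th parallel channel. Each beam carries one stream for each $\mu\in\mathcal M_d$. That stream is sent on all $L$ channels, with weights $\mu(H_\ell,\theta_\ell)$.

A receiver $k\notin J$, with direct entry $\gamma$, sees its own streams along $\gamma\mathcal M_d$ and all interference along $\mathcal M_{d+1}$. A receiver $j\in J$, with direct entries $\gamma,\gamma'$, sees its streams along $\gamma\mathcal M_d\cup\gamma'\mathcal M_d$ and sees no interference. In either case we have listed at most $L$ distinct monomials $f_1,\dots,f_q$ in the free entries. By Lemma 4 they are linearly independent functions. Hence
$$\det\bigl[f_i(H_\ell,\theta_\ell)\bigr]_{i,\ell\le q}\not\equiv0,$$
by expansion along the last column and induction on $q$.

Fix $\theta_1,\dots,\theta_L$ so that the product of these $K$ determinants is a nonzero rational function of $H_1,\dots,H_L$. For generic channels, every receiver can then isolate each of its streams linearly. Therefore
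$$\mathrm{DoF}\ge\frac{(K+p)\,|\mathcal M_d|}{|\mathcal M_d|+|\mathcal M_{d+1}|}=\frac{K+M_t-1}{2+m/(d+1)}.$$
Letting $d\to\infty$ completes the proof. ∎
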